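\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\im}{\mathrm i}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{A short proof of the asymptotic stability of ground states
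of the pure power NLS on the line for $0<|p-3|\ll1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cuccagna and Maeda proved that, for $0<|p-3|\ll1$, the ground states of the pure
power nonlinear Schr\"odinger equation (NLS) on the line are asymptotically stable
under even perturbations in the energy space. We give a short proof of their theorem.
We keep one virial inequality, and we replace both the smoothing estimates and the
Lyapunov functional of the internal mode by a compactness lemma for an ODE and
Plancherel's theorem in time. The required spectral facts, including the nonvanishing
of the Fermi Golden Rule constant, are proved in full.
\end{abstract}

\section{Introduction}

The subject of this paper is the focusing equation
\begin{equation}\label{nls}
 \im\partial_tu+\partial_x^2u=-f(u),\qquad f(u)=|u|^{p-1}u,\qquad (t,x)\in\R\times\R,
\end{equation}
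with data in $H^1_\rad$, the even functions in $H^1(\R,\C)$. For $1<p<5$ each such
datum has a unique solution $u\in C(\R,H^1_\rad)\cap C^1(\R,H^{-1})$, and
$\|u(t)\|_{L^2}$ is constant, see \cite{Caz}. The ground states
$e^{\im\omega t}\phi_\omega$, $\omega>0$, are given by
\[
 \phi_\omega(x)=\Big(\frac{p+1}2\,\omega\Big)^{\frac1{p-1}}
 \sech^{\frac2{p-1}}\Big(\frac{p-1}2\sqrt\omega\,x\Big),
 \qquad -\phi_\omega''+\omega\phi_\omega=\phi_\omega^p .
\]
For $p<5$, $\|\phi_\omega\|_{L^2}$ is a positive constant times a positive power of
$\omega$. Besides well-posedness, the only result on \eqref{nls} that we take from
the literature is the following one \cite{CL,W}.

\begin{theorem}[Orbital stability]\label{thm:orb}
Let $1<p<5$ and $\omega_0>0$. If $u(0)\to\phi_{\omega_0}$ in $H^1_\rad$, then
$\sup_{t\in\R}\inf_{\vartheta\in\R}\|u(t)-e^{\im\vartheta}\phi_{\omega_0}\|_{H^1}\to0$.
\end{theorem}

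Acting on the real and imaginary parts of a perturbation, the linearization of
\eqref{nls} at $\phi_\omega$ is
\[
 \cL_\omega=\begin{pmatrix}0&L_-\\-L_+&0\end{pmatrix},\qquad
 L_+=-\partial_x^2+\omega-p\phi_\omega^{p-1},\qquad
 L_-=-\partial_x^2+\omega-\phi_\omega^{p-1}.
\]
For $0<|p-3|\ll1$ it has a simple eigenvalue $\im\lambda$ with $\lambda$ slightly
below $\omega$, found by Coles and Gustafson \cite{CG}. We denote by $\xi_\omega$ an
eigenfunction, the internal mode; it is constructed again in
Proposition~\ref{prop:spec}. We set $\jx=\sqrt{1+x^2}$ and prove the main theorem
of Cuccagna and Maeda \cite{CM1}.

\begin{theorem}\label{thm:main}
There are $p_1<3<p_2$ with the following property. Given
$p\in(p_1,p_2)\setminus\{3\}$ and $\omega_0,a,\epsilon>0$, there is $\delta>0$ such
that every solution of \eqref{nls} with $u(0)\in H^1_\rad$ and
$\|u(0)-\phi_{\omega_0}\|_{H^1}<\delta$ has the form
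\[
 u(t)=e^{\im\vartheta(t)}\big(\phi_{\omega(t)}+z(t)\xi_{\omega(t)}
 +\overline z(t)\overline\xi_{\omega(t)}+\eta(t)\big),
\]
where $\vartheta,\omega\in C^1(\R,\R)$, $z\in C^1(\R,\C)$,
\begin{equation}\label{main1}
 \int_\R\|e^{-a\jx}\eta(t)\|_{H^1}^2\,dt<\epsilon,
\end{equation}
and, for some $\omega_+>0$,
\begin{equation}\label{main2}
 \|e^{-a\jx}\eta(t)\|_{L^2}\to0,\qquad z(t)\to0,\qquad
 \omega(t)\to\omega_+\qquad\text{as }t\to+\infty .
\end{equation}
\end{theorem}

\begin{remark}
The closeness of $p$ to $3$ is used only to prove Propositions~\ref{prop:spec} and
\ref{prop:fgr}, which concern ordinary differential equations. The rest of the proof
works for every $p\in(2,5)$ for which their conclusions hold.
\end{remark}

The known proofs of results of this type start from the virial inequality of
Kowalczyk, Martel and Mu\~noz \cite{KMM}, which bounds the derivative of $\eta$ on a
large scale $A$ by a local norm of $\eta$ and by $|z|^2$. These two quantities must
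then be estimated in turn. For $|z|^2$ one uses Sigal's nonlinear Fermi Golden Rule
(FGR) \cite{Sigal}, through a Lyapunov functional as in \cite{KM}. For the local norm,
Martel \cite{M1,M2} and Rialland \cite{R} apply Darboux transformations to the
evolution equation and prove a second virial inequality; see also \cite{CLY} for
kinks. The paper \cite{CM1} uses instead Kato smoothing, bounds on Jost functions and
the dispersive estimates of Krieger and Schlag \cite{KS}. That method was carried to
other exponents in \cite{CM3,CM4} and to other equations, for instance in \cite{CDM}.
Finally, the FGR constant has to be nonzero. In \cite{CM1} this is a computation
modelled on \cite{M2}, whose details fill the separate paper \cite{CM2}.

Our proof rests on two observations. The first is that the constant in the virial
inequality does not depend on $A$. So, in the limit $A\to\infty$, each time frequency
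of $\eta$ has a square integrable derivative in $x$. This rules out plane waves and
leaves only eigenfunctions and threshold resonances. Hence no resolvent or dispersive
estimate is needed: a compactness argument gives the reverse inequality with a small
constant (Lemma~\ref{lem:comp}). If $z^2$ is treated as one more unknown, the same
argument also bounds $|z|^2$. There is then no refined profile, no second spatial
scale, no FGR functional and no bootstrap.

The second observation is that the derivative of the FGR constant at $p=3$ can be
found without the first order corrections of the eigenfunctions, which are not
elementary. Two explicit solutions of inhomogeneous equations at $p=3$ eliminate them,
and one elementary integral remains (Section~\ref{sec:fgr}).

Several ingredients are due to others. Section~\ref{sec:vir} is the argument of
\cite{KMM}, adapted to the NLS in \cite{M1,M2,CM1}. The convergence of $\omega$ is
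deduced from mass conservation as in \cite{CM1}. The factorization in
Section~\ref{sec:spec} comes from Chang, Gustafson, Nakanishi and Tsai \cite{CGNT} and
from \cite{M1}, and it was used to construct the internal mode in \cite{M2,CM1}.
Passing from stationary to time integrated bounds by Plancherel's theorem goes back to
Kato \cite{Kato}. Proofs of stationary bounds by contradiction are classical in the
limiting absorption principle, see \cite{Agmon}, and the reduction of asymptotic
stability to a Liouville property is due to Martel and Merle \cite{MM}. To our
knowledge, Lemma~\ref{lem:comp}, its use, and the computation in Section~\ref{sec:fgr}
are new.

\section{Linearization}\label{sec:lin}

We identify a complex function $r_1+\im r_2$ with the real vector $(r_1,r_2)$ and set
$\langle u,v\rangle=\Re\int u\overline v\,dx$. In scalar notation,
$\cL_\omega r=\im(r''-\omega r+Df(\phi_\omega)r)$. Real linear operators act on
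$\C^2$-valued functions by complexification. We often omit the index $\omega$.
Recall that
\[
 L_-\ge0,\qquad L_-\phi=0,\qquad L_+\phi'=0,\qquad L_+\partial_\omega\phi=-\phi .
\]
Let
\[
 \cH=\{v\in H^1_{\rm loc}(\R,\C^2):\ v\text{ is even and }v'\in L^2\}.
\]
Its elements are $O(\jx^{1/2})$. The next two propositions are proved in
Sections~\ref{sec:spec} and \ref{sec:fgr}. Both are invariant under scaling in
$\omega$.

\begin{proposition}[Spectrum]\label{prop:spec}
Let $0<|p-3|\ll1$. There are $\lambda=\lambda_\omega\in(\omega/2,\omega)$ and nonzero
real even functions $\xi_1,\xi_2$, decaying exponentially with all their derivatives,
such that
\[
 L_+\xi_1=\lambda\xi_2,\qquad L_-\xi_2=\lambda\xi_1 .
\]
Thus $\xi=\xi_\omega=(\xi_1,\im\xi_2)$ satisfies $\cL\xi=\im\lambda\xi$. If $v\in\cH$
and $\cL v=\im Ev$ with $E\in\R$, then $v$ is a multiple of $(0,\phi)$, of $\xi$ or of
$\overline\xi$.
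\end{proposition}

We take $\xi_\omega(x)=\xi_{\omega_0}(\sqrt{\omega/\omega_0}\,x)$. Another smooth
normalization would only multiply $z$ by a smooth nonvanishing function of $\omega$.
The real vector $z\xi+\overline z\overline\xi$ is, in scalar notation,
\[
 \Xi_\omega[z]=2\xi_1\Re z-2\im\,\xi_2\Im z,\qquad\text{and}\qquad
 \cL_\omega\Xi_\omega[z]=\Xi_\omega[\im\lambda_\omega z].
\]
Since $p>2$, the map $f$ is $C^2$, and
$D^2f(\phi)(r,r)=(p-1)\phi^{p-2}(pr_1^2+r_2^2+2\im r_1r_2)$. It follows that the scalar
function $\frac\im2D^2f(\phi)(\Xi[z],\Xi[z])$ is the real vector
\begin{equation}\label{quad}
 z^2\cG+\overline z^2\overline\cG+|z|^2(0,G_0),\qquad \cG=(-\im G_2,G_1),
\end{equation}
where $G_0=(p-1)\phi^{p-2}(p\xi_1^2+\xi_2^2)$ and
\begin{equation}\label{G}
 (G_1,G_2)=\tfrac{p-1}2\,\phi^{p-2}\,(p\xi_1^2-\xi_2^2,\ 2\xi_1\xi_2).
\end{equation}

\begin{proposition}[Fermi Golden Rule]\label{prop:fgr}
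For $0<|p-3|\ll1$, the equation $(2\im\lambda-\cL)v=\cG$ has no solution $v\in\cH$.
\end{proposition}

The real space
$\cD_\omega=\operatorname{span}\{\partial_\omega\phi,\ \xi_1,\ \im\phi,\ \im\xi_2\}$ is
invariant under $\cL_\omega$, whose eigenvalues on it are $0$ and $\pm\im\lambda$. The
symplectic form $\langle\im\,\cdot,\cdot\rangle$ is nondegenerate on $\cD_\omega$,
because
\[
 \langle\partial_\omega\phi,\phi\rangle>0,\qquad
 \lambda\langle\xi_1,\phi\rangle=\langle L_-\xi_2,\phi\rangle=0,\qquad
 \lambda\langle\xi_1,\xi_2\rangle=\langle L_-\xi_2,\xi_2\rangle>0 .
\]
Let $\Pi_\omega$ be the symplectic projection onto $\cD_\omega$. It commutes with
$\cL_\omega$, since $\cL_\omega$ is skew for the symplectic form.

\begin{notation}
From here to the end of Section~\ref{sec:low}, $p,\omega_0,a$ are fixed.
\begin{enumerate}
\item We set $\rho=e^{-\kappa\jx}$, with $0<\kappa\le\min(1,a)$ so small that
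$\phi_\omega$, $\xi_\omega$ and their derivatives of order at most two in $(x,\omega)$
are $O(\rho^3)$, uniformly for $\omega$ near $\omega_0$.
\item We write $\|v\|=\|v\|_{L^2(\R)}$ and $\|v\|_\rho=\|\rho v\|$, and $L^2_\rho$ is
the corresponding space. The operators $\Pi_\omega$ and $\partial_\omega\Pi_\omega$
are bounded from $L^2_\rho$ to $H^1$.
\item For $A\ge2/\kappa$ we set $\zeta_A=e^{-\jx/A}$, so that
$\rho^{1/2}\le\zeta_A\le1$.
\item Constants in $\lesssim$ and $O(\cdot)$ do not depend on $A$, $\delta$, or the
parameter $T$ below. The symbol $o(1)$ stands for a quantity that tends to $0$ with
$\delta$, uniformly in $t,x,A,T$.
\end{enumerate}
\end{notation}

For $v\in H^1$ and $w=\zeta_Av$ we have
\begin{equation}\label{hardy}
 \sup_x\jx^{-1/2}|w(x)|+\|\rho v\|_{H^1}\lesssim\|w'\|+\|v\|_\rho .
\end{equation}
The first term is bounded by averaging $|w(x)|\le|w(x')|+|x-x'|^{1/2}\|w'\|$ over
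$|x'|\le1$. The bound on the second follows, since $\rho v=(\rho/\zeta_A)w$ and
$\rho/\zeta_A$ is $O(\rho^{1/2})$ together with its derivative.

\section{Modulation and proof of Theorem \ref{thm:main}}\label{sec:mod}

\begin{lemma}[Modulation]
For small $\delta$ there are $C^1$ functions $\vartheta,\omega,z$ on $\R$ such that
\[
 u=e^{\im\vartheta}(\phi_\omega+r),\qquad r=\Xi_\omega[z]+\eta,\qquad\Pi_\omega\eta=0,
\]
and $\nu:=\sup_t\big(|\omega-\omega_0|+|z|+\|\eta\|_{H^1}\big)=o(1)$.
\end{lemma}

\begin{proof}
The condition $\Pi_\omega(e^{-\im\vartheta}u-\phi_\omega-\Xi_\omega[z])=0$ consists of
four scalar equations, smooth in $(\vartheta,\omega,z)$ and in $u\in H^{-1}$. At
$u=\phi_{\omega_0}$ and $(\vartheta,\omega,z)=(0,\omega_0,0)$, the derivatives of its
left side in the four real parameters form a basis of $\cD_{\omega_0}$. We conclude by
the implicit function theorem, phase invariance and Theorem~\ref{thm:orb}.
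\end{proof}

Write $\Xi=\Xi_\omega[z]$ and
$N(r)=f(\phi_\omega+r)-f(\phi_\omega)-Df(\phi_\omega)r$. Then \eqref{nls} becomes
\begin{equation}\label{eta}
 \dot\eta+d=\cL_\omega\eta+\im N(r)-\im(\dot\vartheta-\omega)r
 -\dot\omega\,\partial_\omega\Xi,
\end{equation}
where
\[
 d=(\dot\vartheta-\omega)\im\phi_\omega+\dot\omega\,\partial_\omega\phi_\omega
 +\Xi_\omega[\dot z-\im\lambda_\omega z]\in\cD_\omega .
\]
All errors will be measured by
\[
 \cN(t)=\|\eta(t)\|_\rho+|z(t)|^2 .
\]

\begin{lemma}\label{lem:eq}
We have
\begin{equation}\label{m}
 m:=|\dot\vartheta-\omega|+|\dot\omega|+|\dot z-\im\lambda_\omega z|\lesssim\cN
\end{equation}
and
\begin{equation}\label{F}
 \dot\eta=\im\eta''-\im\dot\vartheta\eta+\im f(\eta)+F\qquad\text{with}\qquad
 \|\rho^{-2}F\|\lesssim\cN .
\end{equation}
\end{lemma}

\begin{proof}
Apply $\Pi_\omega$ to \eqref{eta}, and use $\Pi_\omega\cL_\omega\eta=0$ and
$\Pi_\omega\dot\eta=-\dot\omega(\partial_\omega\Pi_\omega)\eta$. This gives
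$m\lesssim\|N(r)\|_\rho+\nu m$. Since $|N(r)|\lesssim|r|^2\lesssim|z|^2+\nu|\eta|$, we
get \eqref{m}. Next, with $\Phi=\phi_\omega+\Xi$, equation \eqref{eta} takes the form
\eqref{F} with
\[
 F=\im\big(f(\Phi+\eta)-f(\Phi)-f(\eta)\big)+\im N(\Xi)
 -\im(\dot\vartheta-\omega)\Xi-\dot\omega\,\partial_\omega\Xi-d .
\]
The first bracket equals $\int_0^1\int_0^1D^2f(t_1\Phi+t_2\eta)(\Phi,\eta)\,dt_1dt_2$,
which is $O(|\Phi||\eta|)$. Hence $|F|\lesssim\rho^3(|\eta|+\cN)$.
\end{proof}

For $T\ge1$ let $\chi(t)=e^{-|t|/T}$ and
\[
 X^2=\int_\R\chi^2\cN^2\,dt,\qquad Y^2=\int_\R\chi^2\|(\zeta_A\eta)'\|^2\,dt .
\]
Both integrals are finite, since $\nu$ is. The theorem follows from two opposite
inequalities.

\begin{proposition}[Virial inequality]\label{prop:vir}
There is $C_0$ such that, if $A$ is large and $\delta$ is small in terms of $A$, then
$Y^2\le C_0(X^2+A\nu^2)$ for all $T\ge1$.
\end{proposition}

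\begin{proposition}[Low energy inequality]\label{prop:low}
Let $\mu>0$. If $A$ is large in terms of $\mu$, and $\delta$ and $1/T$ are small in
terms of $A$, then $X\le\mu Y$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\mu$ with $C_0\mu^2=1/2$, and then fix $A$ so large that both propositions apply.
For small $\delta$ and large $T$ they give $X^2+Y^2\lesssim A\nu^2$. Letting
$T\to\infty$ and using \eqref{hardy}, we obtain
\begin{equation}\label{final}
 \int_\R\big(\|\rho\eta\|_{H^1}^2+|z|^4\big)\,dt\lesssim A\nu^2 .
\end{equation}
Since $\kappa\le a$ and $\nu=o(1)$, this proves \eqref{main1}.

By Lemma~\ref{lem:eq}, $\dot z$ is bounded and $\dot\eta$ is bounded in $H^{-1}$. So
the integrable functions $|z|^4$ and $\|\eta\|_\rho^2$ have bounded derivatives, and
therefore tend to $0$ as $t\to+\infty$. This gives the first two limits in
\eqref{main2}.

By \eqref{F}, $\frac d{dt}\|\eta\|^2=2\langle F,\eta\rangle=O(\cN^2)$, which is
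integrable by \eqref{final}. Hence $\|\eta(t)\|$ converges. Mass conservation gives
\[
 \|u(0)\|^2=\|\phi_{\omega(t)}\|^2+\|\eta(t)\|^2+O\big(|z(t)|+\|\eta(t)\|_\rho\big).
\]
Thus $\|\phi_{\omega(t)}\|$ converges, and so $\omega(t)$ has a limit
$\omega_+\ge\omega_0-\nu>0$.
\end{proof}

\section{High energies: proof of Proposition \ref{prop:vir}}\label{sec:vir}

Set
\[
 w=\zeta_A\eta,\qquad\varphi(x)=\int_0^x\zeta_A^2,\qquad
 \mathcal I=\Im\int\varphi\,\overline\eta\,\eta'\,dx .
\]
We have $|\varphi|\le\min(|x|,A)$, so $|\mathcal I|\lesssim A\nu^2$. Integration by
parts gives
\[
 \dot{\mathcal I}=2\int\varphi'|\eta'|^2-\frac12\int\varphi'''|\eta|^2
 +\Im\int\overline{(\dot\eta-\im\eta'')}\,(2\varphi\eta'+\varphi'\eta).
\]
This is justified by mollifying in $x$, because $\eta\in C(\R,H^1)$ and
$\dot\eta-\im\eta''\in C(\R,L^2)$. The first two terms add up to
$2\|w'\|^2+\int(\log\zeta_A)''|w|^2$. In the third we insert \eqref{F}; the term
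$-\im\dot\vartheta\eta$ contributes $0$. We find
\begin{equation}\label{vir}
 \dot{\mathcal I}=2\|w'\|^2-\frac1A\int\frac{|w|^2}{\jx^3}
 -\frac{p-1}{p+1}\int\zeta_A^2|\eta|^{p+1}
 +\Im\int\overline F\,(2\varphi\eta'+\varphi'\eta).
\end{equation}
By \eqref{hardy}, the second term on the right is $O(A^{-1}(\|w'\|^2+\cN^2))$. By
\eqref{F} and \eqref{hardy}, the last one is
$O(\cN\|\rho\eta\|_{H^1})=O(\cN\|w'\|+\cN^2)$.

For the third term we use the argument of \cite{KMM}. Let $c=(p-1)/A$ and
$K=\int_0^\infty e^{cx}|w|^{p+1}dx$. For $x\ge0$ we have
$e^{cx}|w|^{p-1}\le|\eta|^{p-1}\lesssim\nu^{p-1}$. We integrate by parts, drop the
nonpositive boundary term at $0$, and apply the Cauchy--Schwarz inequality:
\[
 cK\le(p+1)\int_0^\infty e^{cx}|w|^p|w'|\,dx\lesssim\nu^{\frac{p-1}2}K^{1/2}\|w'\| .
\]
As $\eta$ is even, $\int\zeta_A^2|\eta|^{p+1}\lesssim K\lesssim A^2\nu^{p-1}\|w'\|^2$.

Thus, for $A$ large and $\delta$ small in terms of $A$, \eqref{vir} yields
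$\|w'\|^2\le\dot{\mathcal I}+C\cN^2$. Multiply by $\chi^2$ and integrate in time. Since
\[
 \int\chi^2\dot{\mathcal I}\,dt=-\int\mathcal I\,\frac d{dt}\chi^2\,dt
 \le2\sup|\mathcal I|\lesssim A\nu^2,
\]
the proposition follows. \qed

\section{Low energies: proof of Proposition \ref{prop:low}}\label{sec:low}

In this section $\cL,L_+,\lambda,\cG,G_0,\Pi$ are taken at $\omega=\omega_0$, and
$P=1-\Pi$. For $E\in\R$, $v\in H^1(\R,\C^2)$ and $c_\pm\in\C$ let
\[
 \mathcal E(E,v,c_\pm)=\big\|(\im E-\cL)v-c_+P\cG-c_-P\overline\cG\big\|_\rho
 +|E-2\lambda||c_+|+|E+2\lambda||c_-|\in[0,\infty].
\]

\begin{lemma}[Compactness]\label{lem:comp}
Let $\mu>0$. If $A$ is large enough, then
\[
 \|v\|_\rho+|c_+|+|c_-|\le\mu\|(\zeta_Av)'\|+A\,\mathcal E(E,v,c_\pm)
\]
for all $E\in\R$, all $c_\pm\in\C$ and all even $v\in H^1(\R,\C^2)$ with $\Pi v=0$.
\end{lemma}

\begin{proof}
Otherwise there are $A_n\to\infty$ and $E_n,v_n,c_{n\pm}$ with $\Pi v_n=0$ and
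\[
 \|v_n\|_\rho+|c_{n+}|+|c_{n-}|=1,\qquad\|(\zeta_{A_n}v_n)'\|\le1/\mu,\qquad
 \mathcal E(E_n,v_n,c_{n\pm})\to0 .
\]
By \eqref{hardy}, the functions $\zeta_{A_n}v_n$ are uniformly $O(\jx^{1/2})$, and they
are equicontinuous. Along a subsequence they converge locally uniformly to some
$v\in\cH$, and $c_{n\pm}\to c_\pm$. Since $\zeta_{A_n}\to1$ and
$|v_n|\lesssim\jx^{1/2}\rho^{-1/2}$, we have $v_n\to v$ in $L^2_\rho$. Hence
\begin{equation}\label{norm}
 \Pi v=0,\qquad\|v\|_\rho+|c_+|+|c_-|=1 .
\end{equation}
If $|E_n|\to\infty$ along a subsequence, we divide the equations by $E_n$ and pass to
the limit in distributions. This gives $v=0$ and $c_\pm=0$, contradicting \eqref{norm}.
So we may assume $E_n\to E\in\R$, and then
\[
 (\im E-\cL)v=c_+P\cG+c_-P\overline\cG,\qquad(E-2\lambda)c_+=(E+2\lambda)c_-=0 .
\]
Suppose $c_+\ne0$. Then $E=2\lambda$ and $c_-=0$. As $2\im\lambda-\cL$ is invertible on
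the complexification of $\cD_{\omega_0}$, that space contains a solution $v_d$ of
$(2\im\lambda-\cL)v_d=\Pi\cG$. Now $v/c_++v_d$ contradicts Proposition~\ref{prop:fgr}.
The case $c_-\ne0$ is the complex conjugate one. So $c_\pm=0$, and
Proposition~\ref{prop:spec} gives $v=\Pi v$. This contradicts \eqref{norm}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:low}]
We first remove the term $|z|^2$ in \eqref{quad}. The $L^2$ kernel of $L_+$ is spanned
by the odd function $\phi'$, and $0$ is not in the essential spectrum. So there is a
real even $h\in H^2$ with $L_+h=G_0$, that is, $\cL(h,0)=-(0,G_0)$. Put
\[
 v=P\big(\eta-|z|^2(h,0)\big).
\]
Since $\Pi\eta=(\Pi-\Pi_\omega)\eta$, we have
$\|v-\eta\|_{H^1}\lesssim\nu\|\eta\|_\rho+|z|^2$. Therefore
\begin{equation}\label{compare}
 \cN\lesssim\|v\|_\rho+|z|^2\lesssim\cN,\qquad
 \|(\zeta_Av)'\|\lesssim\|(\zeta_A\eta)'\|+\cN .
\end{equation}
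We claim that
\begin{equation}\label{system}
 \dot v=\cL v+z^2P\cG+\overline z^2P\overline\cG+R_1,\qquad
 \frac d{dt}z^2=2\im\lambda z^2+R_2,
\end{equation}
with $\|R_1\|_\rho+|R_2|\le o(1)\cN$. By \eqref{m}, both $R_2$ and
$\frac d{dt}|z|^2$ are $O(\nu\cN)$. For the first equation apply $P$ to \eqref{eta}.
The following terms are $O(\nu\cN)$ in $L^2_\rho$:
\[
 (\cL_\omega-\cL)\eta,\qquad Pd=(\Pi_\omega-\Pi)d,\qquad
 (\dot\vartheta-\omega)r,\qquad\dot\omega\,\partial_\omega\Xi .
\]
By Taylor's formula and the uniform continuity of $D^2f$ on bounded sets, $\im N(r)$
differs from \eqref{quad} by at most $o(1)(|z|^2+|\eta|)$ pointwise. The last term of
\eqref{quad} is cancelled by the choice of $h$. This proves the claim.

Let $V(E),c_+(E),c_-(E)$ be the Fourier transforms in $t$, with kernel
$(2\pi)^{-1/2}e^{-\im Et}$, of $\chi v,\chi z^2,\chi\overline z^2$. For each $E$ the
function $V(E)$ is even, belongs to $H^1$ and satisfies $\Pi V(E)=0$. By
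\eqref{system}, the three terms of $\mathcal E(E,V(E),c_\pm(E))$ are the norms of the
Fourier transforms of $\chi R_1+\dot\chi v$, of $\chi R_2+\dot\chi z^2$, and of the
conjugate of the latter. Note that $|\dot\chi|\le\chi/T$.

Apply Lemma~\ref{lem:comp} for each $E$, with a parameter $\mu'$, and take the $L^2$
norm in $E$. Plancherel's theorem for Hilbert space valued functions and
\eqref{compare} give
\[
 X\le C\mu'(X+Y)+CA\big(o(1)+T^{-1}\big)X .
\]
Choose $\mu'$ with $C\mu'\le\min(1/4,\mu/2)$, and then $A$ as the lemma requires. When
$\delta$ and $1/T$ are so small that the last term is at most $X/4$, we get
$X\le\mu Y$.
\end{proof}

\section{Eigenfunctions of the linearization: proof of Proposition \ref{prop:spec}}
\label{sec:spec}

From now on constants are uniform for $p$ near $3$. By scaling we may take
\[
 \omega=k^2,\qquad k=\frac2{p-1}=1+\beta,\qquad\text{where }0<|\beta|\ll1 .
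\]
With $s=\sech x$ and $q=s^2$, the function $\phi$ is a multiple of $s^k$, and
\[
 L_-=-\partial_x^2+k^2-k(k+1)q,\qquad L_+=-\partial_x^2+k^2-(k+1)(k+2)q .
\]
For $v=(v_1,\im v_2)$ the equation $\cL v=\im Ev$ reads
\begin{equation}\label{LL}
 L_+v_1=Ev_2,\qquad L_-v_2=Ev_1 .
\end{equation}
By conjugation it suffices to consider $E\ge0$. Let $v\in\cH$. If $E=0$, the Wronskians
of $v_1$ with $\phi'$ and of $v_2$ with $\phi$ are constant and integrable, hence zero.
By parity $v_1=0$, and $v_2$ is a multiple of $\phi$. So let $E>0$.

\medskip\noindent\textit{Step 1: factorization.} Define
\[
 S=\partial_x+k\tanh x,\qquad M=-\partial_x^2+k^2-\beta^2q,\qquad M_\pm=M\mp\beta q .
\]
Then, as in \cite{CGNT},
\[
 L_-=S^*S,\qquad M_+=SS^*,\qquad SL_+S^*=S^*M_-S .
\]
The first two identities are immediate. Since $L_+=L_--2(k+1)q$ and
$M_-=M_++2(k-1)q$, the third is equivalent to
\[
 M_+^2-L_-^2=2(k+1)SqS^*+2(k-1)S^*qS,
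\]
and both sides equal $4k(-\partial_xq\partial_x+k^2q\tanh^2x)-2kq''$. Consequently
$S^2L_+L_-=M_+M_-S^2$, and $L_-L_+(S^*)^2=(S^*)^2M_-M_+$ by taking adjoints. So the
formulas
\begin{align}
 w_2&=S^2v_2,& w_1&=E^{-1}M_-w_2,\label{vw}\\
 v_1&=(S^*)^2w_1,& v_2&=E^{-1}L_+v_1\label{wv}
\end{align}
take solutions of \eqref{LL} to solutions of
\begin{equation}\label{MM}
 M_+w_1=Ew_2,\qquad M_-w_2=Ew_1,
\end{equation}
and solutions of \eqref{MM} to solutions of \eqref{LL}, respectively. Both preserve
evenness.

If $v\in\cH$ solves \eqref{LL}, differentiating the equations shows that all its
derivatives of positive order are in $L^2$. Hence \eqref{vw} gives $w\in\cH$. This map
is injective. Indeed, $S^2v_2=0$ means $v_2\in\operatorname{span}\{\phi,x\phi\}$, so
$v_2$ is a multiple of $\phi$ by parity, and then $v=0$ by \eqref{LL}. It therefore
suffices to determine the solutions $w\in\cH$ of \eqref{MM}.

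\medskip\noindent\textit{Step 2: a scalar equation.} With $w_1=y+b$ and $w_2=y-b$,
system \eqref{MM} becomes
\[
 (M-E)y=\beta qb,\qquad(M+E)b=\beta qy .
\]
For $E\ge0$ the potential of $M+E$ is at least $1/2$. So $(M+E)^{-1}$ has a positive
kernel, bounded by $e^{-|x-x'|/2}$, and $M+E$ annihilates no nonzero polynomially
bounded function. For polynomially bounded solutions the system is thus equivalent to
$b=\beta(M+E)^{-1}(qy)$ and
\begin{equation}\label{scalar}
 -y''+\alpha^2y=\beta^2K_Ey,\qquad K_Ey=q\,\big(y+(M+E)^{-1}(qy)\big),
\end{equation}
where $\alpha=\sqrt{k^2-E}\in[0,k]\cup\im\R_+$. The operator $K_E$ maps positive
functions to positive functions.

Let $\mathcal B$ be the space of even continuous functions with norm
$\sup\jx^{-1}|y(x)|$, and let
\[
 V_Ey(x)=\int_{|x|}^\infty\frac{\sinh(\alpha(t-|x|))}\alpha\,K_Ey(t)\,dt,
\]
where the kernel is $t-|x|$ if $\alpha=0$. We have
$|K_Ey|\lesssim\jx e^{-2|x|}\|y\|_{\mathcal B}$ and $\Re\alpha\le5/4$. Hence, uniformly
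in $E\ge0$,
\[
 |V_Ey|+|(V_Ey)'|\lesssim e^{-3|x|/2}\|y\|_{\mathcal B},
\]
and $1+\beta^2V_E$ is invertible on $\mathcal B$.

An even $y$ with $y'\in L^2$ solves \eqref{scalar} on $x>0$ exactly when
$\tilde y=y+\beta^2V_Ey$ solves $\tilde y''=\alpha^2\tilde y$ there. Note that
$\tilde y'\in L^2$. If $E>k^2$, this forces $\tilde y=0$, so $y=0$. If $E\le k^2$, it
forces $\tilde y$ to be a multiple of $e^{-\alpha|x|}$, so $y$ is a multiple of
\[
 y_\alpha=(1+\beta^2V_E)^{-1}e^{-\alpha|x|}
 =e^{-\alpha|x|}+O(\beta^2e^{-3|x|/2})>0 .
\]
This function solves \eqref{scalar} on $\R$ if and only if $y_\alpha'(0^+)=0$, that is,
\begin{equation}\label{alpha}
 \alpha=\beta^2\Gamma(\alpha),\qquad
 \Gamma(\alpha)=\int_0^\infty\cosh(\alpha t)\,K_Ey_\alpha(t)\,dt>0,\qquad
 E=k^2-\alpha^2 .
\end{equation}
The function $\Gamma$ is bounded and Lipschitz on $[0,k]$, uniformly in $\beta$.
Indeed, $\alpha\mapsto e^{-\alpha|x|}$ is Lipschitz in $\mathcal B$, we have
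$\partial_E(M+E)^{-1}=-(M+E)^{-2}$, and differentiating the hyperbolic kernels in
$\alpha$ only costs a power of $t$. So $\beta^2\Gamma$ is a contraction of $[0,k]$, and
\eqref{alpha} has exactly one solution. It satisfies $0<\alpha\lesssim\beta^2$. We
define
\begin{equation}\label{lambda}
 \lambda=k^2-\alpha^2=1+2\beta+O(\beta^2).
\end{equation}
We have shown that, for $E>0$, the solutions of \eqref{LL} in $\cH$ form a space of
dimension $0$ if $E\ne\lambda$ and at most $1$ if $E=\lambda$.

\medskip\noindent\textit{Step 3: the internal mode.} Take $E=\lambda$ and $y=y_\alpha$.
Then $y$ and $b$ decay exponentially, $y=1+O(\beta^2\jx)$ and $b=O(\beta)$. By the
differential equations, the derivatives of $y-1$ and $b$ obey the same bounds, and
those of $y$ and $b$ decay exponentially. Define $(\xi_1,\xi_2)$ by \eqref{wv} with
$w_1=y+b$. At $\beta=0$ we have $(S^*)^21=1-2q$ and $L_+(1-2q)=1$. Therefore
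\begin{equation}\label{xi}
 (\xi_1,\xi_2)=(1-2q,\,1)+O(\beta\jx).
\end{equation}
In particular $\xi_1$ and $\xi_2$ are nonzero, and the proof is complete. \qed

\section{The FGR constant near $p=3$: proof of Proposition \ref{prop:fgr}}
\label{sec:fgr}

We keep the notation of Section~\ref{sec:spec}, but $\xi$ now denotes the real vector
$(\xi_1,\xi_2)$. A dot is the bilinear product on $\C^2$, and a superscript $0$ refers
to $\beta=0$. Let
\[
 \cA=\diag(L_+,L_-),\qquad\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
 \tau=\im\tanh x,\qquad G=s^{1-\beta}(p\xi_1^2-\xi_2^2,\ 2\xi_1\xi_2).
\]
Then $(\cA-\lambda\sigma)\xi=0$, and $G$ is a positive multiple of \eqref{G}. After
writing the unknown as $(v_1,\im v_2)$, we must show that
\begin{equation}\label{forced}
 (\cA-2\lambda\sigma)v=G
\end{equation}
has no solution $v=(v_1,v_2)\in\cH$.

We first construct a bounded even solution of $(\cA-2\lambda\sigma)g=0$. Let
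$E=2\lambda$ and $\ell=\sqrt{2\lambda-k^2}=1+O(\beta)$. By contraction, the equation
\[
 y(x)=\cos\ell x-\beta^2\int_0^x\frac{\sin\ell(x-t)}\ell\,K_Ey(t)\,dt
\]
has a bounded even solution, and it solves \eqref{scalar}. The corresponding $w_1=y+b$
is bounded and equals $\cos x+O(\beta\jx)$, and the same holds for its derivatives. Let
$g$ be $-1/2$ times the solution \eqref{wv}. At $\beta=0$ we have
$(S^*)^2e^{\im x}=-2e^{\im x}(q+\tau)$ and
$L_+(e^{\im x}(q+\tau))=2e^{\im x}\tau$. So
\begin{equation}\label{g}
 g=\Re g^0+O(\beta\jx),\qquad g^0=e^{\im x}(q+\tau,\ \tau),\qquad
 (\cA^0-2\sigma)g^0=0 .
\end{equation}
Since $\Im g^0$ is odd, we may use $g^0$ in place of $\Re g^0$ in integrals against
even functions. The FGR constant is $\gamma=\int G\cdot g\,dx$.

Suppose that $v\in\cH$ solves \eqref{forced}. Then
$-v''+(k^2-2\lambda\sigma)v\in H^1$. As $v'\in L^2$, we get $v'''\in L^2$ and hence
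$v''\in L^2$. The matrix $k^2-2\lambda\sigma$ is invertible, so $v\in H^2$. Pairing
\eqref{forced} with $g$ and integrating by parts gives $\gamma=0$.
Proposition~\ref{prop:fgr} is therefore a consequence of the next lemma.

\begin{lemma}
We have $\displaystyle\gamma=-\frac{\pi}{\cosh(\pi/2)}\,\beta+O(\beta^2)$.
\end{lemma}

\begin{proof}
We have $p=3-2\beta+O(\beta^2)$ and $\cA=\cA^0+\beta\cA^1+O(\beta^2)$, where
$\cA^1=\diag(2-5q,\,2-3q)$. With $\xi^0=(1-2q,1)$, formulas \eqref{lambda},
\eqref{xi} and \eqref{g} turn the equations for $\xi$ and $g$ into
\begin{align}
 (\cA^0-\sigma)(\xi-\xi^0)&=-\beta(\cA^1-2\sigma)\xi^0+O(\beta^2\jx),\label{dxi}\\
 (\cA^0-2\sigma)g&=-\beta(\cA^1-4\sigma)\Re g^0+O(\beta^2\jx).\label{dg}
\end{align}
Since $G-G^0=O(\beta e^{-|x|/2})$, we have
$\gamma=\int G^0\cdot g+\int(G-G^0)\cdot g^0+O(\beta^2)$. Expanding $G$, we obtain
\begin{equation}\label{four}
\begin{aligned}
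 \gamma={}&\int G^0\cdot g-\beta\int(\log s)\,G^0\cdot g^0
 -2\beta\int s(1-2q)^2g^0_1\\&+\int Z\cdot(\xi-\xi^0)+O(\beta^2),
\end{aligned}
\end{equation}
where $G^0=2s(1-6q+6q^2,\ 1-2q)$ and
\begin{align*}
 Z&=2s\,(3\xi_1^0g_1^0+\xi_2^0g_2^0,\ \ \xi_1^0g_2^0-\xi_2^0g_1^0)\\
 &=se^{\im x}(6q-12q^2+8\tau-12q\tau,\ \ -2q-4q\tau).
\end{align*}

The point is that $G^0$ and $Z$ have explicit decaying preimages:
\begin{align*}
 (\cA^0-2\sigma)\psi&=G^0&&\text{for }\ \psi=s\,(2q-1,\ -1),\\
 (\cA^0-\sigma)\Psi&=Z&&\text{for }\ \Psi=se^{\im x}(3-2q+\tau,\ 1-\tau).
\end{align*}
Both identities follow from $L_+^0=L_-^0-4q$ and the formulas
\begin{align*}
 L_-^0s&=0,& L_-^0(se^{\im x})&=se^{\im x}(1+2\tau),\\
 L_-^0(sq)&=s(10q^2-8q),& L_-^0(se^{\im x}\tau)&=se^{\im x}(4q-2+\tau+4q\tau),\\
 && L_-^0(se^{\im x}q)&=se^{\im x}(10q^2-7q+6q\tau).
\end{align*}
We now integrate by parts in \eqref{four}. By \eqref{dg} and \eqref{dxi},
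\begin{align*}
 \int G^0\cdot g&=-\beta\int(\cA^1-4\sigma)\psi\cdot g^0+O(\beta^2),\\
 \int Z\cdot(\xi-\xi^0)&=-\beta\int\Psi\cdot(\cA^1-2\sigma)\xi^0+O(\beta^2).
\end{align*}
For the logarithmic term, pair
$(\cA^0-2\sigma)(\psi\log s)=G^0\log s+2\psi'\tanh x+q\psi$ with $g^0$ to get
\[
 -\int(\log s)\,G^0\cdot g^0=\int(2\psi'\tanh x+q\psi)\cdot g^0 .
\]
In the first three terms of \eqref{four}, $\beta g^0$ is thus paired with
\begin{align*}
 -(\cA^1-4\sigma)\psi&=s\,(10q^2-9q-2,\ 5q-2),\\
 2\psi'\tanh x+q\psi&=s\,(14q^2-15q+2,\ 2-3q),\\
 -2s\,((1-2q)^2,\ 0)&=s\,(-8q^2+8q-2,\ 0),
\end{align*}
whose sum is $s(16q^2-16q-2,\ 2q)$. In the fourth term,
$(\cA^1-2\sigma)\xi^0=(10q^2-9q,\ q)$. Hence $\gamma=\beta\gamma_1+O(\beta^2)$, where
\begin{align*}
 \gamma_1&=\int se^{\im x}\big[(16q^2-16q-2)(q+\tau)+2q\tau\\
 &\hspace{2.6cm}-(3-2q+\tau)(10q^2-9q)-(1-\tau)q\big]\,dx\\
 &=\int se^{\im x}\big[36q^3-64q^2+24q+\tau(6q^2-4q-2)\big]\,dx .
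\end{align*}
Let $I_n=\int s^ne^{\im x}dx$. From $(s^n)'=\im n\tau s^n$ and
$(s^n)''=n^2s^n-n(n+1)s^{n+2}$ we get
\[
 \int s^n\tau e^{\im x}dx=-\frac{I_n}n,\qquad I_{n+2}=\frac{n^2+1}{n(n+1)}\,I_n .
\]
So $I_3=I_1$, $I_5=\frac56I_1$, $I_7=\frac{13}{18}I_1$, and
\[
 \gamma_1=\Big(26-\frac{160}3+24-1+\frac43+2\Big)I_1=-I_1=-\frac\pi{\cosh(\pi/2)} .
 \qedhere
\]
\end{proof}

\begin{remark}
We have $\beta=-\frac12(p-3)+O((p-3)^2)$, and the constant of \cite{CM1} contains an
extra factor $\sqrt2$ coming from $\phi=\sqrt2\,s$ at $p=3$. So the lemma agrees with
the value $\pi(p-3)/(\sqrt2\cosh(\pi/2))$ obtained in \cite{CM1,CM2}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Agmon} S.~Agmon, Spectral properties of Schr\"odinger operators and
scattering theory, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 2 (1975), 151--218.

\bibitem{Caz} T.~Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture
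Notes in Mathematics 10, Amer. Math. Soc., 2003.

\bibitem{CL} T.~Cazenave and P.-L.~Lions, Orbital stability of standing waves for some
nonlinear Schr\"odinger equations, Comm. Math. Phys. 85 (1982), 549--561.

\bibitem{CGNT} S.-M.~Chang, S.~Gustafson, K.~Nakanishi and T.-P.~Tsai, Spectra of
linearized operators for NLS solitary waves, SIAM J. Math. Anal. 39 (2007/08),
1070--1111.

\bibitem{CLY} G.~Chen, Y.~Li and Z.~Yang, Asymptotic stability of moving kinks with an
internal mode, arXiv:2611.13279.

\bibitem{CG} M.~Coles and S.~Gustafson, A degenerate edge bifurcation in the 1D
linearized nonlinear Schr\"odinger equation, Discrete Contin. Dyn. Syst. 36 (2016),
2991--3009.

\bibitem{CDM} S.~Cuccagna, D.~Del Santo and M.~Maeda, The virial--Kato method and the
asymptotic stability of solitons of the generalized Benjamin, Bona and Mahony equation,
arXiv:2610.41549.

\bibitem{CM1} S.~Cuccagna and M.~Maeda, The asymptotic stability on the line of ground
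states of the pure power NLS with $0<|p-3|\ll1$, arXiv:2404.14287.

\bibitem{CM2} S.~Cuccagna and M.~Maeda, A note on the Fermi Golden Rule constant for
the pure power NLS, arXiv:2405.01922.

\bibitem{CM3} S.~Cuccagna and M.~Maeda, On the asymptotic stability of ground states of
the pure power NLS on the line at 3rd and 4th order Fermi Golden Rule,
arXiv:2405.11763.

\bibitem{CM4} S.~Cuccagna and M.~Maeda, On the asymptotic stability on the line of
ground states of the pure power NLS with $0\le2-p\ll1$, arXiv:2410.01546.

\bibitem{Kato} T.~Kato, Wave operators and similarity for some non-selfadjoint
operators, Math. Ann. 162 (1966), 258--279.

\bibitem{KM} M.~Kowalczyk and Y.~Martel, Kink dynamics under odd perturbations for
$(1+1)$-scalar field models with one internal mode, arXiv:2203.04143.

\bibitem{KMM} M.~Kowalczyk, Y.~Martel and C.~Mu\~noz, Soliton dynamics for the 1D NLKG
equation with symmetry and in the absence of internal modes, J. Eur. Math. Soc. 24
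(2022), 2133--2167.

\bibitem{KS} J.~Krieger and W.~Schlag, Stable manifolds for all monic supercritical
focusing nonlinear Schr\"odinger equations in one dimension, J. Amer. Math. Soc. 19
(2006), 815--920.

\bibitem{M1} Y.~Martel, Asymptotic stability of solitary waves for the 1D cubic-quintic
Schr\"odinger equation with no internal mode, arXiv:2110.01492.

\bibitem{M2} Y.~Martel, Asymptotic stability of small standing solitary waves of the
one-dimensional cubic-quintic Schr\"odinger equation, arXiv:2312.11016.

\bibitem{MM} Y.~Martel and F.~Merle, Asymptotic stability of solitons for subcritical
generalized KdV equations, Arch. Ration. Mech. Anal. 157 (2001), 219--254.

\bibitem{R} G.~Rialland, Asymptotic stability of solitons for near-cubic NLS equation
with an internal mode, arXiv:2404.13980.

\bibitem{Sigal} I.~M.~Sigal, Non-linear wave and Schr\"odinger equations. I.
Instability of periodic and quasiperiodic solutions, Comm. Math. Phys. 153 (1993),
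297--320.

\bibitem{W} M.~I.~Weinstein, Lyapunov stability of ground states of nonlinear
dispersive evolution equations, Comm. Pure Appl. Math. 39 (1986), 51--67.

\end{thebibliography}

\end{document}
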